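\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\xd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wto}{\rightharpoonup}

\title[A short proof of nonlocal-to-local convergence]
{Nonlocal-to-local convergence of viscous Cahn-Hilliard equations
with Neumann boundary conditions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davoli, Scarpa and Trussardi proved that nonlocal viscous Cahn-Hilliard
equations with singular kernels, singular potentials and Neumann boundary
conditions converge to the local equation, viscous or pure, when the kernels
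concentrate. We give a short proof under the same hypotheses. It does not rely
on Ponce's compactness, Poincar\'e and Gamma-convergence theorems, or on the
existence theory for the local equation. Compactness comes from averaging over
spherical caps of one well-chosen radius, which treats the interior and the
boundary at once. The nonlocal solutions are constructed directly as gradient
flows, without approximating problems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short, self-contained proof of the theorem of E.~Davoli,
L.~Scarpa and L.~Trussardi \cite{DST} on the limit as $\ep\searrow0$ of the
nonlocal viscous Cahn-Hilliard system
\begin{align}
 \label{NL1}
 \partial_tu_\ep-\Delta\mu_\ep=0 \qquad&\text{in } Q:=(0,T)\times\Omega\,,\\
 \label{NL2}
 \mu_\ep=\tau_\ep\partial_tu_\ep+B_\ep u_\ep+\xi_\ep+\Pi(u_\ep)-g_\ep\,,
 \quad \xi_\ep\in\gamma(u_\ep) \qquad&\text{in } Q\,,\\
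 \label{NL3}
 \partial_{\bf n}\mu_\ep=0 \qquad&\text{on } (0,T)\times\partial\Omega\,,\\
 \label{NL4}
 u_\ep(0)=u_{0,\ep} \qquad&\text{in } \Omega\,.
\end{align}
Here $\Omega\subset\R^d$ is a smooth bounded domain, $\tau_\ep>0$ is a
viscosity and $g_\ep$ is a source. The monotone graph $\gamma$ and the
Lipschitz function $\Pi$ add up to the derivative of a double-well potential,
which may be polynomial, logarithmic or of double-obstacle type. The nonlocal
operator is formally
\begin{equation}\label{B}
 B_\ep v(x)=\int_\Omega K_\ep(x,y)\big(v(x)-v(y)\big)\xd y\,,
 \qquad K_\ep(x,y):=\frac{\rho_\ep(|x-y|)}{|x-y|^2}\,,
\end{equation}
where the mollifiers $\rho_\ep$ concentrate at the origin. The kernel need
not be integrable. The theorem says that, if $\tau_\ep\to\tau\geq0$ and the
data converge, then the solutions converge to a solution of
\begin{align}
 \label{L1}
 \partial_tu-\Delta\mu=0 \qquad&\text{in } Q\,,\\
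 \label{L2}
 \mu=\tau\partial_tu-\Delta u+\xi+\Pi(u)-g\,,\quad\xi\in\gamma(u)
 \qquad&\text{in } Q\,,\\
 \label{L3}
 \partial_{\bf n}u=\partial_{\bf n}\mu=0
 \qquad&\text{on } (0,T)\times\partial\Omega\,,\\
 \label{L4}
 u(0)=u_0 \qquad&\text{in } \Omega\,.
\end{align}

The local model is due to J.~W.~Cahn and J.~E.~Hilliard \cite{CH}, and the
nonlocal one to G.~Giacomin and J.~L.~Lebowitz \cite{GL}. The convergence of
the underlying energies was studied by J.~Bourgain, H.~Brezis and
P.~Mironescu \cite{BBM} and by A.~C.~Ponce \cite{P1,P2}. Convergence of
solutions was first obtained on the torus \cite{MRST,DRST}, and then under
Neumann conditions \cite{DST,DST2}. For $W^{1,1}$ kernels and regular limit
solutions, H.~Abels and C.~Hurm \cite{AH} gave a relative entropy proof, with
a rate. Anisotropic singular kernels are treated in \cite{AT}, and nonlocal
Neumann conditions in \cite{BF}. The proofs in \cite{DST,AH,AT,BF} all rest on
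the compactness theorem of \cite{P1}, either directly or through
\cite[Lemma~4]{DRST}.

There are three difficulties, and we settle each by one short lemma.

The first is strong compactness in $L^2$, since the nonlocal solutions have no
$H^1$ bound. Ponce's theorem is proved by establishing local compactness and
then excluding concentration at $\partial\Omega$ with a separate estimate. The
interpolation inequality needed for the evolution is deduced from it
afterwards. In Lemma~\ref{lem:int} we prove that inequality directly. We select
one radius at which the difference quotients of $v$ are controlled, and compare
$v$ with its average over a spherical cap pointing into $\Omega$. Such an
average damps high frequencies, by the Riemann-Lebesgue lemma. Telescoping of
increments and interior cones are familiar from \cite{BBM,P1}, and a Fourier
proof of the inequality on the torus is given in \cite[Theorem~2.4]{AHM}. We
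have not seen the argument with caps elsewhere, and it is our main
simplification.

The second is to identify the limit of $B_\ep u_\ep$, together with the
boundary condition for $u$. In \cite{DST} this uses the Gamma-convergence of
the energies. In Lemma~\ref{lem:grad} we instead pass to the limit in the
bilinear form, by moving a difference quotient onto the test function. This
duality goes back to \cite{BBM}, and we express it through the nonlocal
gradient studied by T.~Mengesha and D.~Spector \cite{MS}. For fractional
kernels, a similar statement is \cite[Proposition~2.11]{BF}.

The third is the singular potential. In \cite{DST} the nonlocal solutions are
built by a double regularization, a fixed point around the local equation, and
a monotonicity argument that recovers strong convergence. However, for
$\tau_\ep>0$ the system is a Lipschitz perturbation of a convex gradient flow
on the mean-free functions of $L^2(\Omega)$, with an equivalent scalar product.
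So it is enough to compute a subdifferential. Lemma~\ref{lem:sub} does this,
and the same lemma bounds $\mu_\ep$, $\xi_\ep$ and $B_\ep u_\ep$ uniformly in
$\ep$. The subdifferential approach to Cahn-Hilliard equations is classical
\cite{KNP,AW,ABG}, and the resolvent argument in Lemma~\ref{lem:sub} is that of
Brezis \cite[Proposition~2.17]{Br}.

With these lemmas, convergence follows from one energy estimate along the lines
of \cite{DRST,DST}, for $\tau>0$ and $\tau=0$ together. We quote only textbook
facts on Sobolev spaces, the Fourier transform and convex functionals. Two
details of the statements in \cite{DST} need adjusting. The convergence of
$(\mu_\ep,\xi_\ep)$ may require a subsequence if $\gamma$ is multivalued, and
one norm in the continuous dependence estimate must be changed.
Remarks~\ref{rem:sub} and~\ref{rem:norm} give the counterexamples. All
references to \cite{DST} are to its arXiv version.

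Section~\ref{s:setting} contains the hypotheses and the three lemmas. The
results are stated in Section~\ref{s:results}. Well-posedness is proved in
Section~\ref{s:wp}, and convergence in Section~\ref{s:conv}.

\section{Mathematical setting}\label{s:setting}

\subsection{Assumptions}
Let $T>0$ and let $\Omega\subset\R^d$, $d=2,3$, be a smooth bounded domain.
The measurable functions $\rho_\ep:(0,+\infty)\to[0,+\infty)$ satisfy
\[
 \int_0^{+\infty}\rho_\ep(r)r^{d-1}\xd r=\frac2{C_d}\,,\qquad
 \lim_{\ep\searrow0}\int_\delta^{+\infty}\rho_\ep(r)r^{d-1}\xd r=0
 \quad\forall\,\delta>0\,,
\]
with $C_d:=\int_{S^{d-1}}|e_1\cdot\sigma|^2\xd\sigma$. For
$h\in\R^d\setminus\{0\}$ we write $\sigma:=h/|h|$. The measure
$\mathrm d\nu_\ep:=\frac12\rho_\ep(|h|)\xd h$ is rotation invariant, and
\begin{gather}
 \label{iso}
 \int\sigma\otimes\sigma\xd\nu_\ep=\mathrm{Id}\,,\qquad\nu_\ep(\R^d)=d\,,\\
 \label{conc}
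 \lim_{\ep\searrow0}\int\omega\xd\nu_\ep=0
 \quad\text{if $\omega$ is bounded and measurable, and }
 \lim_{h\to0}\omega(h)=0\,.
\end{gather}

The graph $\gamma:\R\to2^\R$ is maximal monotone, with $0\in\gamma(0)$. Thus
$\gamma=\partial\hat\gamma$ for a convex lower semicontinuous
$\hat\gamma:\R\to[0,+\infty]$ with $\hat\gamma(0)=0$. The function
$\Pi:\R\to\R$ has Lipschitz constant $C_\Pi$, and $\Pi(0)=0$. Its primitive
$\hat\Pi(r):=\int_0^r\Pi$ therefore satisfies $|\hat\Pi(r)|\leq C_\Pi r^2/2$.

\subsection{Variational setting and preliminaries}
Let
\[
 H:=L^2(\Omega)\,,\qquad V:=H^1(\Omega)\,,\qquad
 W:=\{v\in H^2(\Omega):\partial_{\bf n}v=0\}\,.
\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of
$H$ and of $H^d$. The embedding $H\hookrightarrow V^*$ is compact. The mean of
$v$ is $v_\Omega$, and $Pv:=v-v_\Omega$. On mean-free elements, the Neumann
Laplacian $-\Delta:V\to V^*$ has an inverse $\cN$, and
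$\|v\|_*:=\|\nabla\cN v\|=\langle v,\cN v\rangle^{1/2}$ is equivalent to the
norm of $V^*$. By elliptic regularity, $\cN:PH\to W$ is bounded. The equation
$\partial_tu=\Delta\mu$, with its Neumann condition, is equivalent to
\begin{equation}\label{inv}
 u_\Omega\ \text{is constant in time}\,,\qquad P\mu=-\cN\partial_tu\,.
\end{equation}

For $v\in H$ and $x\in\Omega$, let $D_hv(x):=(v(x+h)-v(x))/|h|$ if
$x+h\in\Omega$, and $D_hv(x):=0$ otherwise. The nonlocal energy is
\[
 E_\ep(v):=\frac14\int_\Omega\int_\Omega K_\ep(x,y)|v(x)-v(y)|^2\xd x\xd y
 =\frac12\int\|D_hv\|^2\xd\nu_\ep\,.
\]
On $V_\ep:=\{v\in H:E_\ep(v)<+\infty\}$ we set
\[
 a_\ep(v,\varphi):=\int(D_hv,D_h\varphi)\xd\nu_\ep\,,\qquad
 \|v\|_{V_\ep}^2:=\|v\|^2+2E_\ep(v)\,.
\]
The energy is finite on Lipschitz functions, and it is lower semicontinuous on
$H$ by Fatou's lemma. Hence $a_\ep$ is a densely defined closed form. We let
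$B_\ep$ be the associated nonnegative self-adjoint operator. Its domain
$W_\ep$, endowed with the graph norm, consists of those $v\in V_\ep$ for which
there is $B_\ep v\in H$ with
\begin{equation}\label{green}
 (B_\ep v,\varphi)=a_\ep(v,\varphi)\qquad\forall\,\varphi\in V_\ep\,.
\end{equation}
This is the integral \eqref{B} for integrable kernels, and its principal value
in the sense of distributions in general. It is the only maximal monotone
operator satisfying \eqref{green}, so it is the operator of
\cite[Lemma~1]{DST}.

The first lemma supplies the strong compactness.

\begin{lemma}\label{lem:int}
For every $\eta>0$ there are $C_\eta,\ep_\eta>0$ such that
\[
 \|v\|^2\leq\eta E_\ep(v)+C_\eta\|v\|_{V^*}^2
 \qquad\forall\,v\in V_\ep\,,\quad\forall\,\ep\in(0,\ep_\eta)\,.
\]
\end{lemma}

\begin{proof}
Near each boundary point $\Omega$ is a Lipschitz epigraph. As
$\overline\Omega$ is compact, there are $\ell>0$, open sets $U_1,\dots,U_N$
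with union $\Omega$, and nonempty open caps $S_j\subset S^{d-1}$ such that
\begin{equation}\label{cone}
 x+s\sigma\in\Omega\qquad
 \text{for } x\in U_j\,,\ \sigma\in S_j\,,\ 0\leq s\leq\ell\,.
\end{equation}
Fix $\delta\in(0,\ell/2)$, and let $\ep$ be so small that
$\nu_\ep(\{|h|<\delta\})\geq1$. Below, $C$ and $R$ depend only on $\Omega$.

{\sc Step 1}: $v$ is close to its averages over caps.
Let $e(r):=\fint_{S^{d-1}}\|D_{r\sigma}v\|^2\xd\sigma$. By rotation invariance
$\int e(|h|)\xd\nu_\ep=2E_\ep(v)$, so there is $r\in(0,\delta)$ with
$e(r)\leq2E_\ep(v)$. Choose an integer $n$ with $s:=nr\in[\delta,2\delta]$.
Extend $v$ by zero to $\R^d$ and set
\[
 A_jv:=\fint_{S_j}v(\cdot+s\sigma)\xd\sigma\,.
\]
For $\sigma\in S_j$, split the translation by $s\sigma$ into $n$ steps of
length $r$. Starting from $U_j$, these stay in $\Omega$ by \eqref{cone}. Hence
$\|v(\cdot+s\sigma)-v\|_{L^2(U_j)}\leq nr\|D_{r\sigma}v\|$. Averaging over
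$S_j$ gives
\begin{equation}\label{close}
 \|v-A_jv\|_{L^2(U_j)}
 \leq2\delta\Big(\fint_{S_j}\|D_{r\sigma}v\|^2\xd\sigma\Big)^{1/2}
 \leq C\delta E_\ep(v)^{1/2}\,.
\end{equation}

{\sc Step 2}: the averages damp high frequencies.
The operator $A_j$ has Fourier multiplier $p_j(sk)$, where
$p_j(k):=\fint_{S_j}e^{ik\cdot\sigma}\xd\sigma$ and $|p_j|\leq1$. The function
$|p_j|^2$ is the characteristic function of the law of $\sigma-\sigma'$, with
$(\sigma,\sigma')$ uniformly distributed on $S_j\times S_j$. This law is
absolutely continuous. Indeed, the differential of
$(\sigma,\sigma')\mapsto\sigma-\sigma'$ has range
$\sigma^\perp+(\sigma')^\perp$, so the map is a submersion outside
$\{\sigma'=\pm\sigma\}$, which is a null set because $d\geq2$. By the
Riemann-Lebesgue lemma, there is $R$ such that $|p_j(k)|\leq1/(2N)$ for all $j$
and all $|k|\geq R$.

Since $s\geq\delta$, Plancherel's theorem, with the frequencies split at
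$|k|=R/\delta$, gives
\[
 \|A_jv\|_{L^2(\R^d)}\leq\frac1{2N}\|v\|
 +\Big(1+\frac R\delta\Big)\|v\|_{H^{-1}(\R^d)}\,.
\]
Moreover $\|v\|_{H^{-1}(\R^d)}\leq\|v\|_{V^*}$, because restriction from
$H^1(\R^d)$ to $V$ does not increase norms. Adding \eqref{close} and summing
over $j$, we find
\[
 \|v\|\leq\sum_{j=1}^N\|v\|_{L^2(U_j)}
 \leq NC\delta E_\ep(v)^{1/2}+\frac12\|v\|
 +N\Big(1+\frac R\delta\Big)\|v\|_{V^*}\,.
\]
Now absorb $\frac12\|v\|$, take squares, and choose $\delta$ small.
\end{proof}

The second lemma identifies the limit operator.

\begin{lemma}\label{lem:grad}
There is $C>0$ such that $E_\ep(\varphi)\leq C\|\varphi\|_V^2$ for all $\ep>0$
and $\varphi\in V$. If $v_\ep\wto v$ in $H$ and $E_\ep(v_\ep)\leq M$ along a
sequence $\ep\searrow0$, then
\[
 v\in V\,,\qquad\|\nabla v\|^2\leq2M\,,\qquad
 a_\ep(v_\ep,\varphi)\to(\nabla v,\nabla\varphi)\quad\forall\,\varphi\in V\,.
\]
\end{lemma}

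\begin{proof}
Extend $\varphi\in V$ to $H^1(\R^d)$ by a bounded extension operator. For
$x\in\Omega$ we have
$D_h\varphi(x)=\mathbf1_\Omega(x+h)\int_0^1\sigma\cdot\nabla\varphi(x+th)\xd t$.
Since translations are continuous in $L^2(\R^d)$, it follows that
\begin{equation}\label{taylor}
 \|D_h\varphi\|\leq C\|\varphi\|_V\,,\qquad
 \lim_{h\to0}\|D_h\varphi-\sigma\cdot\nabla\varphi\|=0\,.
\end{equation}
This proves the first claim.

Define the nonlocal gradient $q_\ep:=\int\sigma\,D_hv_\ep\xd\nu_\ep\in H^d$.
By the Cauchy-Schwarz inequality and \eqref{iso},
\[
 (q_\ep,F)=\int(D_hv_\ep,\sigma\cdot F)\xd\nu_\ep\leq\sqrt{2M}\,\|F\|
 \qquad\forall\,F\in H^d\,,
\]
so $\|q_\ep\|^2\leq2M$. Let $\zeta\in C_c^\infty(\Omega)$. If
$|h|<\operatorname{dist}(\operatorname{supp}\zeta,\partial\Omega)$, a change of
variables gives $(D_hv_\ep,\zeta)=(v_\ep,D_{-h}\zeta)$, and we apply
\eqref{taylor} to $\zeta$. For the other $h$ we use
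$\|D_hv_\ep\|\leq2\|v_\ep\|/|h|$. Together these give
\[
 |(D_hv_\ep,\zeta)+(v_\ep,\sigma\cdot\nabla\zeta)|\leq\omega(h)\|v_\ep\|\,,
\]
with $\omega$ as in \eqref{conc} and independent of $\ep$. Multiply the
expression inside the modulus by $\sigma$ and integrate against $\nu_\ep$. By
\eqref{iso} and \eqref{conc},
$\int_\Omega q_\ep\zeta+\int_\Omega v_\ep\nabla\zeta\to0$. So
$q_\ep\to\nabla v$ in distributions. The bound on $q_\ep$ now gives $v\in V$,
$\|\nabla v\|^2\leq2M$, and $q_\ep\wto\nabla v$ in $H^d$.

Finally, for $\varphi\in V$, by \eqref{taylor} and \eqref{conc},
\[
 |a_\ep(v_\ep,\varphi)-(q_\ep,\nabla\varphi)|^2
 \leq2M\int\|D_h\varphi-\sigma\cdot\nabla\varphi\|^2\xd\nu_\ep\to0\,.
 \qedhere
\]
\end{proof}

To treat the potential we use three standard facts from \cite{Br}. In the
first two, $X$ is a Hilbert space and $\phi:X\to[0,+\infty]$ is proper, convex
and lower semicontinuous.
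\begin{itemize}
\item[(F1)] If $F:X\to X$ is Lipschitz, $f\in L^2(0,T;X)$ and
$\phi(z_0)<+\infty$, there is $z\in H^1(0,T;X)$ with $z(0)=z_0$ and
$z'+\partial\phi(z)+F(z)\ni f$ a.e.\ (Theorem~3.6 and Proposition~3.12).
\item[(F2)] If $z\in H^1(0,T;X)$, $w\in L^2(0,T;X)$ and
$w\in\partial\phi(z)$ a.e., then $\phi(z)$ is absolutely continuous on $[0,T]$,
with derivative $(w,z')_X$ (Lemma~3.3).
\item[(F3)] The functional $G(v):=\int_\Omega\hat\gamma(v)$ is convex and
lower semicontinuous on $H$, and
$\partial G(v)=\{\xi\in H:\xi\in\gamma(v)\text{ a.e.}\}$. This graph is closed
under strong convergence of $v$ and weak convergence of $\xi$. The same holds
with $Q$ in place of $\Omega$ (Propositions~2.16 and~2.5).
\end{itemize}

The last lemma describes the subdifferential of $\Phi_\ep:=E_\ep+G$ in $H$,
without and with a constraint on the mean.

\begin{lemma}\label{lem:sub}
Let $I\subset\operatorname{Int}D(\gamma)$ be a compact interval. Let $u\in H$
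satisfy $\Phi_\ep(u)<+\infty$ and $m:=u_\Omega\in I$.
\begin{enumerate}
\item An element $w\in H$ belongs to $\partial\Phi_\ep(u)$ if and only if
$u\in W_\ep$ and $w-B_\ep u\in\gamma(u)$ a.e. In this case
\begin{equation}\label{static}
 \|B_\ep u\|\leq\|w\|\leq C(1+\|Pw\|)(1+\|u\|)\,,
\end{equation}
where $C$ depends only on $I$, $\gamma$ and $\Omega$.
\item Let $f\in H$ satisfy $\Phi_\ep(v)\geq\Phi_\ep(u)+(f,v-u)$ for all
$v\in H$ with $v_\Omega=m$. Then $f+c\in\partial\Phi_\ep(u)$ for some $c\in\R$.
For fixed $m$, one can choose $c$ as a Borel function of $(u,f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\sc Step 1}: the subdifferential.
The ``if'' part of (1) follows from \eqref{green} and (F3). For the converse,
let $J_\lambda:=(\mathrm{Id}+\lambda B_\ep)^{-1}$, so that $J_\lambda v\to v$
in $H$ as $\lambda\searrow0$. We claim that
\begin{equation}\label{jensen}
 G(J_\lambda v)\leq G(v)\qquad\forall\,v\in H\,.
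\end{equation}
Indeed, if $\psi:\R\to\R$ is convex with Lipschitz derivative and
$y:=J_\lambda v$, then $\psi'(y)\in V_\ep$ and
\[
 \int_\Omega\big(\psi(v)-\psi(y)\big)\geq(v-y,\psi'(y))
 =\lambda a_\ep(y,\psi'(y))\geq0\,.
\]
The Moreau-Yosida regularizations of $\hat\gamma$ are such functions and
increase to $\hat\gamma$, so \eqref{jensen} follows.

Let $w\in\partial\Phi_\ep(u)$ and $y:=J_\lambda u$, so that
$u-y=\lambda B_\ep y$. By \eqref{jensen},
\[
 \lambda(w,B_\ep y)\geq\Phi_\ep(u)-\Phi_\ep(y)\geq E_\ep(u)-E_\ep(y)
 \geq a_\ep(y,u-y)=\lambda\|B_\ep y\|^2\,.
\]
Thus $\|B_\ep J_\lambda u\|\leq\|w\|$. The graph of $B_\ep$ is weakly closed,
so $u\in W_\ep$ and $\|B_\ep u\|\leq\|w\|$. Next, for $v\in V_\ep$, insert
$u+t(v-u)$ in the subgradient inequality. Using the convexity of $G$, dividing
by $t$ and letting $t\searrow0$, we get
\[
 (w-B_\ep u,v-u)\leq G(v)-G(u)\,.
\]
This extends to all $v\in H$: apply it to $J_\lambda v$ and use
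\eqref{jensen}. By (F3), $w-B_\ep u\in\gamma(u)$ a.e.

{\sc Step 2}: the mean of $w$.
Fix $\delta>0$ with $I+[-\delta,\delta]\subset\operatorname{Int}D(\gamma)$.
The subgradient inequality at the two constant functions $m\pm\delta$ gives
\[
 \pm\delta|\Omega|w_\Omega-(Pw,u)=(w,m\pm\delta-u)
 \leq|\Omega|\hat\gamma(m\pm\delta)\leq C\,.
\]
Hence $|w_\Omega|\leq C(1+\|Pw\|\|u\|)$, which completes \eqref{static}.

{\sc Step 3}: the multiplier.
For $v$ with $\Phi_\ep(v)<+\infty$, set
\[
 \Lambda(v):=\Phi_\ep(v)-\Phi_\ep(u)-(f,v-u)\,,\qquad
 l(v):=\int_\Omega(v-m)\,.
\]
The function $\Lambda$ is convex, and it is nonnegative where $l=0$. If
$l(v_-)<0<l(v_+)$, then $l$ vanishes at a convex combination of $v_-$ and
$v_+$, and therefore $\Lambda(v_-)/l(v_-)\leq\Lambda(v_+)/l(v_+)$. Both signs
of $l$ occur, at $v=m\pm\delta$. So
\[
 c:=\inf\{\Lambda(v)/l(v):l(v)>0\}
\]
is finite and $\Lambda\geq c\,l$, which says that
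$f+c\in\partial\Phi_\ep(u)$. As an infimum of upper semicontinuous functions of
$(u,f)$, the number $c$ is upper semicontinuous, hence Borel.
\end{proof}

\section{Main results}\label{s:results}

We use the same classes of data and solutions as \cite{DST}. For the local
problem the data satisfy
\begin{equation}\label{dataL}
\begin{gathered}
 u_0\in V\,,\qquad\hat\gamma(u_0)\in L^1(\Omega)\,,\qquad
 (u_0)_\Omega\in\operatorname{Int}D(\gamma)\,,\\
 g\in L^2(0,T;H)\,,\qquad g\in H^1(0,T;H)\ \text{ if }\tau=0\,.
\end{gathered}
\end{equation}
A \emph{local solution} is a triple $(u,\mu,\xi)$ with
\begin{gather*}
 u\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;W)\,,\qquad
 \tau u\in H^1(0,T;H)\,,\\
 \mu\in L^2(0,T;V)\,,\qquad\tau\mu\in L^2(0,T;W)\,,\qquad
 \xi\in L^2(0,T;H)\,,
\end{gather*}
that satisfies \eqref{L1} in $V^*$ for a.e.\ time, and \eqref{L2} and
\eqref{L4} almost everywhere. For the nonlocal problem the data satisfy
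\begin{equation}\label{dataNL}
 u_{0,\ep}\in V_\ep\,,\quad\hat\gamma(u_{0,\ep})\in L^1(\Omega)\,,\quad
 (u_{0,\ep})_\Omega\in\operatorname{Int}D(\gamma)\,,\quad
 g_\ep\in L^2(0,T;H)\,.
\end{equation}
A \emph{nonlocal solution} is a triple $(u_\ep,\mu_\ep,\xi_\ep)$ with
\begin{gather*}
 u_\ep\in H^1(0,T;H)\cap L^\infty(0,T;V_\ep)\cap L^2(0,T;W_\ep)\,,\\
 \mu_\ep\in L^2(0,T;W)\,,\qquad\xi_\ep\in L^2(0,T;H)\,,
\end{gather*}
that satisfies \eqref{NL1}--\eqref{NL4} almost everywhere.

The first theorem provides the nonlocal solutions; compare
\cite[Theorem~3.2]{DST}.

\begin{theorem}\label{th:wp}
Let $\ep>0$ and $\tau_\ep>0$. For all data as in \eqref{dataNL} there is a
nonlocal solution. Moreover, there is $M_\ep>0$ such that, for any two
solutions whose initial data have the same mean, the difference
$z:=u_\ep^1-u_\ep^2$ satisfies
\begin{multline*}
 \|z\|_{C^0([0,T];V^*)}^2+\tau_\ep\|z\|_{C^0([0,T];H)}^2
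 +\int_0^TE_\ep(z)\xd t\\
 \leq M_\ep\Big(\|z(0)\|_{V^*}^2+\tau_\ep\|z(0)\|^2
 +\|g_\ep^1-g_\ep^2\|_{L^2(0,T;V_\ep^*)}^2\Big)\,.
\end{multline*}
Hence the data determine $u_\ep$. If $\gamma$ is single-valued, they also
determine $\xi_\ep$ and $\mu_\ep$.
\end{theorem}

The second is the main theorem, \cite[Theorem~3.3]{DST}.

\begin{theorem}\label{th:conv}
Let $\tau_\ep>0$ and $\tau_\ep\to\tau\geq0$ as $\ep\searrow0$. Assume
\eqref{dataL} and \eqref{dataNL}. Suppose that, for some $\ep_0>0$ and some
compact interval $I\subset\operatorname{Int}D(\gamma)$,
\begin{align}
 \label{H1}
 &\sup_{\ep<\ep_0}\big(\|u_{0,\ep}\|_{V_\ep}^2
 +\|\hat\gamma(u_{0,\ep})\|_{L^1(\Omega)}\big)<+\infty\,,\qquad
 (u_{0,\ep})_\Omega\in I\quad\forall\,\ep<\ep_0\,,\\
 \label{H2}
 &\sup_{\ep<\ep_0}\|g_\ep\|_{H^1(0,T;H)}<+\infty\quad\text{if }\tau=0\,,\\
 \label{H3}
 &u_{0,\ep}\wto u_0\ \text{ in }H\,,\qquad
 g_\ep\wto g\ \text{ in }L^2(0,T;H)\,.
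\end{align}
Let $(u_\ep,\mu_\ep,\xi_\ep)$ be any corresponding nonlocal solutions. Then
local solutions exist, they all have the same component $u$, and as
$\ep\searrow0$
\begin{align*}
 u_\ep\to u\qquad&\text{in }C^0([0,T];H)\,,\\
 \partial_tu_\ep\wto\partial_tu\qquad&\text{in }L^2(0,T;V^*)\,,
 \text{ and in }L^2(0,T;H)\text{ if }\tau>0\,,\\
 \tau_\ep\partial_tu_\ep\to0\qquad&\text{in }L^2(0,T;H)\text{ if }\tau=0\,.
\end{align*}
Every sequence $\ep\searrow0$ has a subsequence along which, for some local
solution $(u,\mu,\xi)$,
\begin{align*}
 \mu_\ep\wto\mu\qquad&\text{in }L^2(0,T;V)\,,
 \text{ and in }L^2(0,T;W)\text{ if }\tau>0\,,\\
 \xi_\ep\wto\xi\qquad&\text{in }L^2(0,T;H)\,.
\end{align*}
If $\gamma((u_0)_\Omega)$ is a single point, then $(\mu,\xi)$ is unique and no
subsequence is needed.
\end{theorem}

The last condition holds for the polynomial, logarithmic and double-obstacle
potentials. Taking $u_{0,\ep}=u_0$, $g_\ep=g$ and $\tau_\ep=\tau+\ep$, one also
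recovers the local existence theorem quoted in \cite[Theorem~3.1]{DST}.

\begin{remark}\label{rem:sub}
Subsequences are extracted in the proof in \cite{DST}, but are not mentioned in
the statement. They cannot be avoided if $\gamma(m)$ contains two points for
some $m\in\operatorname{Int}D(\gamma)$. Take $g_\ep=0$ and $u_\ep\equiv m$, let
the constant $\xi_\ep$ alternate between the two points as $\ep\searrow0$, and
set $\mu_\ep=\xi_\ep+\Pi(m)$. These are nonlocal solutions, and
$(\mu_\ep,\xi_\ep)$ has no limit.
\end{remark}

\begin{remark}\label{rem:norm}
In \cite[Theorem~3.2]{DST} the difference $g_\ep^1-g_\ep^2$ is measured in
$V^*$ instead of $V_\ep^*$. That version fails. Take a bounded kernel,
$\gamma=\Pi=0$, zero initial data, $g_\ep^2=0$ and $g_\ep^1=f_k$, where $(f_k)$
is an orthonormal sequence in $PH$. Integrating the equations in time gives
\[
 (\cN+\tau_\ep)z(T)+B_\ep\int_0^Tz\xd t=Tf_k\,.
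\]
Since $B_\ep$ is now bounded on $H$, the norm $\|z\|_{C^0([0,T];H)}$ stays away
from zero as $k\to\infty$, whereas $\|f_k\|_{V^*}\to0$. This point does not
affect Theorem~\ref{th:conv}.
\end{remark}

\section{Proof of Theorem~\ref{th:wp}}\label{s:wp}

Here $\ep$ is fixed, and we omit it from the unknowns.

\subsection{Existence}
Let $m:=(u_{0,\ep})_\Omega$. On $X:=PH$ the operator
$L:=\cN+\tau_\ep\mathrm{Id}$ is bounded, symmetric and coercive, so
$(L\,\cdot,\cdot)$ is an equivalent scalar product. We apply (F1) with this
scalar product and with $\phi(z):=\Phi_\ep(m+z)$. It gives $z\in H^1(0,T;X)$
such that
\[
 z'+\partial\phi(z)+L^{-1}P\Pi(m+z)\ni L^{-1}Pg_\ep\,,\qquad
 z(0)=Pu_{0,\ep}\,.
\]
Set $u:=m+z$ and $f:=P(g_\ep-\Pi(u))-L\partial_tu\in L^2(0,T;PH)$. The
inclusion reads $L^{-1}f\in\partial\phi(z)$, which is the hypothesis of
Lemma~\ref{lem:sub}(2) for a.e.\ time. So there is a measurable
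$c:(0,T)\to\R$ with $w:=f+c\in\partial\Phi_\ep(u)$ a.e.

Since $Pw=f$ and $u\in C^0([0,T];H)$, Lemma~\ref{lem:sub}(1) shows that $w$,
$B_\ep u$ and $\xi:=w-B_\ep u$ belong to $L^2(0,T;H)$, and that
$\xi\in\gamma(u)$ a.e. By (F2), $\Phi_\ep(u)$ is bounded on $[0,T]$, so
$u\in L^\infty(0,T;V_\ep)$. Finally, define
\[
 \mu:=\tau_\ep\partial_tu+w+\Pi(u)-g_\ep\in L^2(0,T;H)\,.
\]
Then \eqref{NL2} holds, and
$P\mu=\tau_\ep\partial_tu-L\partial_tu=-\cN\partial_tu$. Hence
$\mu\in L^2(0,T;W)$, and \eqref{NL1} holds by \eqref{inv}.

\subsection{Continuous dependence}
The difference $z=u^1-u^2$ is mean-free. Subtract the two equations
\eqref{NL2} and test with $z$. By \eqref{inv} and the monotonicity of $\gamma$,
\begin{equation}\label{diff}
 \frac12\frac{\mathrm d}{\mathrm dt}\big(\|z\|_*^2+\tau_\ep\|z\|^2\big)
 +2E_\ep(z)\leq C_\Pi\|z\|^2+(g_\ep^1-g_\ep^2,z)\,.
\end{equation}
The last term is at most
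$\frac12\|g_\ep^1-g_\ep^2\|_{V_\ep^*}^2+\frac12\|z\|^2+E_\ep(z)$. Since
$\tau_\ep>0$, Gronwall's lemma gives the estimate.\qed

\section{Proof of Theorem~\ref{th:conv}}\label{s:conv}

Fix a sequence $\ep\searrow0$, from which we may discard finitely many terms.
Then $(g_\ep)$ is bounded in $L^2(0,T;H)$, and
$\tau/2\leq\tau_\ep\leq\tau+1$. All constants below are independent of $\ep$
and $t$.

\subsection{Uniform estimates}
By Lemma~\ref{lem:sub}(1) and \eqref{NL2}, for a.e.\ time,
\begin{equation}\label{w}
 w_\ep:=B_\ep u_\ep+\xi_\ep
 =\mu_\ep-\tau_\ep\partial_tu_\ep-\Pi(u_\ep)+g_\ep
 \in\partial\Phi_\ep(u_\ep)\,.
\end{equation}
Set
\[
 Y(t):=\Phi_\ep(u_\ep(t))
 +\int_0^t\big(\|\partial_tu_\ep\|_*^2+\tau_\ep\|\partial_tu_\ep\|^2\big)\xd s\,,
 \qquad Z(t):=1+\int_0^t\|u_\ep\|^2\xd s\,.
\]
By \eqref{inv}, $(\mu_\ep,\partial_tu_\ep)=-\|\partial_tu_\ep\|_*^2$. So (F2)
gives the energy identity
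\[
 Y(t)=\Phi_\ep(u_{0,\ep})
 +\int_\Omega\big(\hat\Pi(u_{0,\ep})-\hat\Pi(u_\ep(t))\big)
 +\int_0^t(g_\ep,\partial_tu_\ep)\xd s\qquad\forall\,t\in[0,T]\,.
\]
If $\tau>0$, the last term is at most $\frac12Y(t)+C$ by Young's inequality. If
$\tau=0$, it equals
\[
 (g_\ep(t),u_\ep(t))-(g_\ep(0),u_{0,\ep})
 -\int_0^t(\partial_tg_\ep,u_\ep)\xd s\,,
\]
which is at most $C(\|u_\ep(t)\|^2+Z(t))$ by \eqref{H1} and \eqref{H2}. In both
cases, \eqref{H1} and the quadratic growth of $\hat\Pi$ yield
\[
 Y(t)\leq C_1\big(\|u_\ep(t)\|^2+Z(t)\big)\,.
\]
On the other hand,
$\|u_\ep(t)\|_{V^*}^2\leq C+C\int_0^t\|u_\ep\|\|\partial_tu_\ep\|_*\xd s$. We
insert this in Lemma~\ref{lem:int} with $\eta:=1/(2C_1)$ and use Young's
inequality:
\[
 \|u_\ep(t)\|^2\leq\eta Y(t)+CZ(t)\leq\frac12\|u_\ep(t)\|^2+C'Z(t)\,.
\]
By Gronwall's lemma $\|u_\ep(t)\|$ is bounded, and then so is $Y(t)$. Thus
\begin{equation}\label{est1}
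 \sup_{t\in[0,T]}\|u_\ep(t)\|_{V_\ep}+\|\partial_tu_\ep\|_{L^2(0,T;V^*)}
 +\tau_\ep^{1/2}\|\partial_tu_\ep\|_{L^2(0,T;H)}\leq C\,.
\end{equation}

It follows that $P\mu_\ep=-\cN\partial_tu_\ep$ is bounded in $L^2(0,T;V)$, and
in $L^2(0,T;W)$ if $\tau>0$. By \eqref{w}, $Pw_\ep$ is bounded in $L^2(0,T;H)$.
Since $(u_\ep)_\Omega\in I$, inequality \eqref{static} bounds $w_\ep$ and
$B_\ep u_\ep$ in the same space. Using \eqref{w} again, we obtain
\begin{equation}\label{est2}
 \|B_\ep u_\ep\|_{L^2(0,T;H)}+\|\xi_\ep\|_{L^2(0,T;H)}
 +\|\mu_\ep\|_{L^2(0,T;V)}+\tau\|\mu_\ep\|_{L^2(0,T;W)}\leq C\,.
\end{equation}

\subsection{Passage to the limit}
By \eqref{est1} and the Arzel\`a-Ascoli theorem, $u_\ep\to u$ in
$C^0([0,T];V^*)$ along a subsequence. Hence $u_\ep(t)\wto u(t)$ in $H$ for
every $t$, and $u(0)=u_0$. Lemma~\ref{lem:grad} gives first
$\|u(t)\|_V\leq C$, and then $E_\ep(u_\ep(t)-u(t))\leq C$, for every $t$.
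Applying Lemma~\ref{lem:int} to $u_\ep(t)-u(t)$, we get
\[
 \limsup_{\ep\searrow0}\sup_{t\in[0,T]}\|u_\ep(t)-u(t)\|^2\leq C\eta
 \qquad\forall\,\eta>0\,.
\]
So $u_\ep\to u$ and $\Pi(u_\ep)\to\Pi(u)$ in $C^0([0,T];H)$.

By \eqref{est1} and \eqref{est2}, all the other convergences in the statement
hold along a further subsequence, for some $\mu$ and $\xi$. We may also assume
that $B_\ep u_\ep\wto b$ in $L^2(0,T;H)$. By (F3), $\xi\in\gamma(u)$ a.e.\ in
$Q$.

To identify $b$, let $\varphi\in V$. By Lemma~\ref{lem:grad},
$a_\ep(u_\ep(t),\varphi)$ is uniformly bounded and tends to
$(\nabla u(t),\nabla\varphi)$ for every $t$. So \eqref{green} and dominated
convergence give
\[
 \int_0^T\theta(t)\,(b(t),\varphi)\xd t
 =\int_0^T\theta(t)\,(\nabla u(t),\nabla\varphi)\xd t
 \qquad\forall\,\theta\in L^2(0,T)\,.
\]
This means that $b=-\Delta u$ in $L^2(0,T;V^*)$. Hence
$Pu=\cN b\in L^2(0,T;W)$, which includes the boundary condition
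$\partial_{\bf n}u=0$. Every term of \eqref{NL1} and \eqref{NL2} now converges
weakly to the corresponding term of \eqref{L1} and \eqref{L2}. Therefore
$(u,\mu,\xi)$ is a local solution.

\subsection{Uniqueness of the limit}
Take two local solutions with the same data, and let $z:=u^1-u^2$. The
computation that led to \eqref{diff} gives
\[
 \frac12\frac{\mathrm d}{\mathrm dt}\big(\|z\|_*^2+\tau\|z\|^2\big)
 +\|\nabla z\|^2\leq C_\Pi\|z\|^2=C_\Pi(\nabla z,\nabla\cN z)
 \leq\|\nabla z\|^2+\frac{C_\Pi^2}4\|z\|_*^2\,.
\]
So $z=0$ by Gronwall's lemma. Since the initial sequence $\ep\searrow0$ was
arbitrary, the convergences of $u_\ep$ and $\partial_tu_\ep$ hold for the whole
family.

By \eqref{inv} and \eqref{L2}, $\mu^1-\mu^2=\xi^1-\xi^2$ is a function $c(t)$
of time alone. For a.e.\ $t$ with $c(t)\neq0$, the values of $u(t)$ lie a.e.\
in the countable set where $\gamma$ is multivalued. The gradient of an $H^1$
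function vanishes a.e.\ on each level set, so $u(t)$ is the constant
$(u_0)_\Omega$, and $\gamma$ is multivalued at this point. Consequently, if
$\gamma((u_0)_\Omega)$ is a single point, then $(\mu,\xi)$ is unique and the
whole family $(\mu_\ep,\xi_\ep)$ converges.\qed

\end{document}
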